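# Wave operators and Levinson's theorem for Dirac and Schrödinger operators in every dimension, at optimal decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, modulo compact operators, the wave operators of massive Dirac operators and of Schrödinger operators on $\mathbb R^d$, for every $d\ge1$ and for potentials that are $O(|x|^{-2-\varepsilon})$. For Dirac operators the potential is any continuous Hermitian matrix function with this decay. Threshold eigenvalues and resonances are unrestricted. We deduce Levinson's theorem as an index theorem. This answers a question of Pankrashkin and Richard, and lowers the decay required in the Schrödinger theory to the optimal exponent.

## 1. Introduction

Levinson's theorem counts bound states by the phase of the scattering matrix $S$. Kellendonk and Richard recognised it as an index theorem: one expresses the wave operator through $S$, modulo compact operators, and computes its index. See [R] for a survey. Suppose that $|V(x)|\le C\langle x\rangle^{-\rho}$.

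**Known results for Schrödinger operators.** The programme was carried out one dimension at a time [KR, RT, RTZ, ANRR, AR1, AR2]. The hypotheses, as collected in [Al], are:

| $d$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|
| $\rho>$ | $5/2$ | $11$ | $5$ | $12$ | $(3d+4)/2$ |

For $d=2,4$, resonances require an additional factor in the formula. The condition $\rho>2$ was reached on the half-line [I]. For versions of Levinson's theorem based on trace formulas and spectral flow, see [JNW, ACLR].

**Known results for Dirac operators.** Pankrashkin and Richard [PR] treated point interactions on the line. They expected their formula and index theorem to extend to general potentials. Phase-shift versions of Levinson's theorem are known in one dimension and for radial potentials [Cl, Kl, MN]. High-energy asymptotics are known for smooth electromagnetic potentials on $\mathbb R^3$ [BR, NW]. To my knowledge, no wave operator formula of this type, and no corresponding index theorem, was known for Dirac operators with potentials.

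**What is new.**

1. We prove both for Dirac operators in all dimensions. The expected formula holds at bounded energies but is generally false at infinite energy. We identify the missing term.
2. For both operators we need only $\rho>2$, which is optimal.
3. One formula covers all threshold singularities, including resonances for $d=2,4$. At bounded energies it involves only $S$.

We do not use the threshold resolvent expansions of [JK, JN], which require more decay. We keep their idea of block inversion, but rescale each block separately. This works because threshold solutions decay better than general vectors.

## 2. Results

We consider two cases.

* **(S)** $H_0=-\Delta$ on $L^2(\mathbb R^d)$. Put $n=1$ and $\Sigma=(0,\infty)$. The threshold is $0$.
* **(D)** $H_0=-i\alpha\cdot\nabla+m\beta$ on $L^2(\mathbb R^d;\mathbb C^{2n})$, where $m>0$ and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian involutions. Put $\Sigma=\{|\lambda|>m\}$. The thresholds are $\pm m$.

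**Assumption.** $V(x)$ is measurable and Hermitian, and $|V(x)|\le C\langle x\rangle^{-\rho}$ with $\rho>2$. In case (D), $V$ is also continuous.

Let $H=H_0+V$ and $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$. Put $W=W_-$ and $S=W_+^*W_-$. We write $L^2_\sigma=\langle x\rangle^{-\sigma}L^2$, and $\equiv$ for equality modulo compact operators.

### Spectral representation

In case (S), put $p=\sqrt\lambda$ and $U=1$. In case (D), choose isometries $\iota_\pm$ of $\mathbb C^n$ onto $\ker(\beta\mp1)$, and for $\pm\lambda>m$ put
$$p=\pm\sqrt{\lambda^2-m^2},\qquad U(\lambda,\omega)=\frac{|\lambda|+m+|p|\,\alpha\cdot\omega}{\sqrt{2|\lambda|(|\lambda|+m)}}\,\iota_\pm .$$
Let $\mathfrak h=L^2(\mathbb S^{d-1};\mathbb C^n)$ and
$$(\Gamma(\lambda)f)(\omega)=\big(|p|^{d-1}p'(\lambda)\big)^{1/2}\,U(\lambda,\omega)^*\hat f(p\omega).$$
We identify the Hilbert space with $L^2(\Sigma;\mathfrak h)$ by $f\mapsto\Gamma(\cdot)f$. Then $H_0$ is the operator $L$ of multiplication by $\lambda$, and $S$ is multiplication by $S(\lambda)$.

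### The universal operator

Let $P_t$ be the spectral projection of $i\partial_\lambda$ for $(t,\infty)$ on $L^2(\mathbb R)$. Its kernel is
$$\frac{e^{-it(\mu-\lambda)}}{2\pi i(\mu-\lambda-i0)}.$$
We use the same symbol for its compression to $\Sigma$, and put $P=P_0$.

Let $\nu$ act on spherical harmonics of degree $l$ as $l+\frac d2-1$ if this number is at most $1$, and as $0$ otherwise. Define
$$B(\lambda)=\min\{1,\operatorname{dist}(\lambda,\partial\Sigma)\}^{\nu/2},\qquad \mathcal R=B(L)\,P\,B(L)^{-1},$$
initially on functions with compact support in $\Sigma$. This is the shape of the singular integral in [PR]. For $d=2,4$ it is unbounded.

### The eikonal term

In case (S), put $\mathcal E=0$. In case (D), let $E_\omega=\ker(\alpha\cdot\omega-1)$. It is the range of both isometries $U_\pm(\omega)=U(\pm\infty,\omega)$. Let $\mathcal A$ be the $C^*$-algebra of continuous sections $b(y,\omega)\in\operatorname{End}E_\omega$, $y\perp\omega$, that vanish as $|y|\to\infty$.

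For smooth compactly supported $b$ and $\pm\lambda>m$, the kernel
$$(\omega',\omega)\mapsto\Big(\frac{|\lambda|}{2\pi}\Big)^{d-1}1_{\omega'\cdot\omega>1/2}\int_{\omega^\perp}e^{-i\lambda y\cdot\omega'}\,U_\pm(\omega)^*b(y,\omega)U_\pm(\omega)\,dy \tag{2.1}$$
defines a semiclassical pseudodifferential operator on the sphere, with parameter $1/|\lambda|$.

Anti-Wick quantization gives linear contractions $\operatorname{Op}_\lambda:\mathcal A\to\mathcal K(\mathfrak h)$ that agree with (2.1) up to $o(1)$ on such $b$, with $\operatorname{Op}_\lambda(b)$ norm continuous in $\lambda\in\overline\Sigma$. For $d=1$ we take (2.1) itself. By the standard calculus [Z] and density, as $|\lambda|\to\infty$,
$$\operatorname{Op}_\lambda(b)\operatorname{Op}_\lambda(b')-\operatorname{Op}_\lambda(bb')\to0,\qquad \|\operatorname{Op}_\lambda(b)\|\to\|b\|,\qquad \operatorname{Op}_{\lambda+\eta}(b)-\operatorname{Op}_\lambda(b)\to0, \tag{2.2}$$
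the last locally uniformly in $\eta$. Put $\operatorname{Op}_\lambda(1+b)=1+\operatorname{Op}_\lambda(b)$.

Let $V_t(y,\omega)$ be the compression of $V(y+t\omega)$ to $E_\omega$. Define unitaries $u_t\in1+\mathcal A$ by
$$i\dot u_t=V_tu_t,\qquad u_{-\infty}=1.$$
Thus $u_\infty$ is the non-abelian X-ray transform of $V$. Put
$$\mathcal E=\int_{\mathbb R}(P_t-P)\operatorname{Op}_L(\dot u_t)\,dt .$$

### The theorems

**Theorem 1.** *The operator $\mathcal R(S-1)$ extends to a bounded operator, and*
$$W=1+\mathcal R(S-1)+\mathcal E+K,\qquad K\text{ compact}.$$
*The operator $\mathcal E1_I(L)$ is compact for bounded $I$. In case (D), $\mathcal E$ itself is compact if and only if $V(x)$ anticommutes with every $\alpha_j$ for all $x$.*

**Theorem 2.** *(a) At each threshold $\tau$, $S(\lambda)$ has a norm limit $S(\tau)$. It is the identity on harmonics of degree at least $2$, and $S(\tau)=1$ if $d\ne1,3$.*

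*(b) As $|\lambda|\to\infty$, $\|S(\lambda)-1\|\to0$ in case (S), and $\|S(\lambda)-\operatorname{Op}_\lambda(u_\infty)\|\to0$ in case (D).*

In case (S), put $S^{\rm ren}=S$. In case (D), let $u^\theta_t$ be the transport for the potential $\theta V$, $0\le\theta\le1$. By (2.2) there is $\Lambda_0>m+1$ such that the operators $\operatorname{Op}_\lambda(u^\theta_\infty)$ are uniformly invertible for $|\lambda|\ge\Lambda_0$. Put
$$\vartheta(\lambda)=\min\{1,(|\lambda|-\Lambda_0)_+\},\qquad S^{\rm ren}(\lambda)=\operatorname{Op}_\lambda\big(u_\infty^{\vartheta(\lambda)}\big)^{-1}S(\lambda).$$
Then $S^{\rm ren}=S$ near the thresholds, and $S^{\rm ren}(\lambda)\to1$ at infinity.

Compress $S^{\rm ren}(\lambda)$ to harmonics of degree at most $l$ and take the determinant. Let $2\pi\operatorname{wind}S^{\rm ren}$ be the increment of its argument as $\lambda$ increases, summed over the components of $\Sigma$. Since $S^{\rm ren}-1$ is compact-valued and norm continuous up to the endpoints, this number is defined and independent of $l$ for large $l$.

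Finally, put
$$\mathcal N_\tau=\{\psi\in L^2_{-3/4}:H\psi=\tau\psi\},\qquad r_\tau=\dim\big(\mathcal N_\tau/\ker(H-\tau)\big).$$
So $r_\tau$ counts resonances. For $d=2$ it counts only the p-wave resonances.

**Theorem 3 (Levinson's theorem).** *The total number $N$ of eigenvalues of $H$, with multiplicity and including threshold eigenvalues, is finite. Moreover*
$$-N=\operatorname{ind}W=\operatorname{wind}S^{\rm ren}+\sum_\tau\kappa_\tau,\qquad
\kappa_\tau=\begin{cases}(r_\tau-n)/2,&d=1,\\ r_\tau,&d=2,4,\\ r_\tau/2,&d=3,\\ 0,&d\ge5.\end{cases}$$

For $d=1$ the renormalizing factor has the same determinant at $\lambda$ and $-\lambda$. Hence $\operatorname{wind}S^{\rm ren}=\operatorname{wind}S$, and Theorem 3 has the form anticipated in [PR].

**Optimality.** Theorem 3 fails for $\rho=2$ in every dimension. In case (D), take $V=-c\langle x\rangle^{-2}\beta$. Then
$$H^2-m^2=-\Delta-2mc\langle x\rangle^{-2}+O(\langle x\rangle^{-3}).$$
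For large $c$ this is negative on infinitely many disjointly supported dilates of a test function, so $N=\infty$. In case (S), take $V=-c\langle x\rangle^{-2}$.

## 3. Stationary theory

Decreasing $\rho$, assume that $\rho=2+2\varepsilon$ with $0<\varepsilon<\frac14$. Put $s=1+\varepsilon$.

Take $v_-=C\langle x\rangle^{-s}$ with $C$ large, and $v_+=(v_-^2+V)^{1/2}$. Define $G\psi=(v_+\psi,v_-\psi)\in\mathcal G=L^2\oplus L^2$ and $J=\operatorname{diag}(1,-1)$. Then $V=G^*JG$. The map $G:L^2_{-s}\to\mathcal G$ is bounded below, and $G^*$ maps $\mathcal G$ onto $L^2_s$. With $R_0(z)=(H_0-z)^{-1}$, put
$$T(\lambda)=\Gamma(\lambda)G^*,\qquad M(\lambda)=J+GR_0(\lambda+i0)G^*.$$

We use the following standard facts of smooth scattering theory ([A], [Y1, Chapters 4 and 5]).

* On $\Sigma$, both $T$ and $M-J$ are compact-valued and norm continuous, $T$ is locally $\frac12$-Hölder, and $\operatorname{Im}M=\pi T^*T$.
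* The wave operators exist and are complete. The singular spectrum of $H$ in $\Sigma$ lies in the set where $M$ is not invertible.
* Off that set, put $X=M^{-1}T^*$ and $\Theta(\mu,\lambda)=-2\pi i\,T(\mu)X(\lambda)$. Then
$$S(\lambda)-1=\Theta(\lambda,\lambda),\qquad (W-1)(\mu,\lambda)=\frac{\Theta(\mu,\lambda)}{2\pi i(\mu-\lambda-i0)}. \tag{3.1}$$
The second identity means that $W-1=-2\pi i\,T(L)PX(L)$ on compactly supported functions.
* If $f\in L^2_\sigma$, $\sigma>\frac12$, and $\Gamma(\lambda)f=0$, then $R_0(\lambda+i0)f\in L^2_{\sigma-1}$.

The next lemma lets us proceed without any theorem on the absence of embedded eigenvalues.

**Lemma 3.1.** *The points where $M$ is not invertible are isolated in $\Sigma$, and $X$ extends continuously across them.*

*Proof.* Let $M(\lambda_0)h=0$. Then $T(\lambda_0)h=0$, and it follows that $\ker M(\lambda_0)=\ker M(\lambda_0)^*$. Put $\psi=-R_0(\lambda_0+i0)G^*h$. Then $h=JG\psi$ and $H\psi=\lambda_0\psi$. The last fact above, applied twice, gives $\psi\in L^2_s$. Consequently
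$$M(\lambda)^*h=-(\lambda-\lambda_0)GR_0(\lambda-i0)\psi,\qquad T(\lambda)h=-(\lambda-\lambda_0)\Gamma(\lambda)\psi .$$
In the system $MX=T^*$, divide the rows belonging to $\ker M(\lambda_0)$ by $\lambda-\lambda_0$. The new system is continuous, and it is block triangular at $\lambda_0$. Its diagonal blocks are $M(\lambda_0)$ on the complement of its kernel, and the Gram matrix $\langle\psi,\psi'\rangle$. Both are invertible. ∎

Thus $W$ is an isometry, and $1-WW^*$ projects onto the span of the eigenvectors of $H$. Since $V$ is relatively compact,
$$[W,f(L)]=(f(H)-f(H_0))W\equiv0,\qquad f\in C_0(\mathbb R). \tag{3.2}$$

We also use an elementary criterion. Its second part follows from the first by truncation and Schur's test.

**(K)** A $\mathcal K(\mathfrak h)$-valued kernel defines a compact operator if its norm is square integrable. The same holds if its norm is at most $\phi(x-y)g(y)$, where $\phi\in L^1$ and $g$ is bounded and vanishes at infinity.

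## 4. Thresholds

In case (D), let $\mathcal C$ be complex conjugation. Then $-\mathcal CH\mathcal C$ is a Dirac operator with data $(\bar\alpha,-\bar\beta,-\bar V)$ and wave operator $\mathcal CW\mathcal C$. In the spectral representations, $\mathcal C$ acts as $w(\lambda)\mapsto\overline{w(-\lambda)}$. This map commutes with $P$ and $B$ and preserves winding numbers. It therefore suffices to treat $\tau=0$ in case (S) and $\tau=m$ in case (D).

Write $\lambda=\tau+k^2$ with $0<k\le1$, and regard $\Gamma,T,M,X,S$ as functions of $k$. The notation $g=\mathcal O(k^b)$ means
$$\|g(k)\|\le Ck^b,\qquad \|g(k)-g(q)\|\le Ck^b|1-q/k|^{1/2}\quad(k/2\le q\le k).$$
The spectral theorem gives
$$M(k)=\int_0^1\frac{T(q)^*T(q)\,2q\,dq}{q^2-k^2-i0}+J+GR^\sharp(k^2)G^*, \tag{4.1}$$
where $R^\sharp(z)=1_{\mathbb R\setminus[\tau,\tau+1]}(H_0)R_0(\tau+z)$ is analytic near $0$. Put $\ell=i\pi-2\log k$.

**Lemma 4.1.** *Let $g(q)=cq^b+\mathcal O(q^{b+\varepsilon})$, where $b\in\{-1,-\frac12,0,\dots,2\}$ and $c=0$ unless $b$ is an integer. As $k\to0$,*
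$$\int_0^1\frac{g(q)\,2q\,dq}{q^2-k^2-i0}=c\,\ell_b\,k^b+1_{b\ge0}I_0+1_{b=2}I_1k^2+O(k^{b+\varepsilon}).$$
*Here $\ell_b=i\pi$ for odd $b$ and $\ell_b=\ell$ for even $b$. The constants $I_0,I_1$ are self-adjoint if $g$ is.*

*Proof.* The term $cq^b$ is integrated explicitly. If $g=\mathcal O(q^a)$ with $-2<a<0$, the integral is $O(k^a)$: split at $k/2$ and $2k$, and use the Hölder bound in the middle. The remainder reduces to this case after at most two uses of
$$\frac1{q^2-k^2}=\frac1{q^2}+\frac{k^2}{q^2(q^2-k^2)}.\qquad∎$$

### Decay of threshold solutions

Let $h_0(\xi)$ be the symbol of $H_0$. For positive energies, $U$ is a smooth function of $\xi=p\omega$. It satisfies $(h_0-\tau)U=eU$, where $e(\xi)/|\xi|^2$ is smooth and positive.

Fix $\phi\in C_c^\infty$ equal to $1$ on $\{e\le1\}$, and associate with $f$ the function $F=\phi U^*\hat f$. Call $f\in L^2_\sigma$ *$\sigma$-flat* if all derivatives of $F$ of order less than $\sigma-d/2$ vanish at $0$.

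**Lemma 4.2.** *Let $1<\sigma<\frac52$, $2\sigma\notin\mathbb Z$, and $f\in L^2_\sigma$.*

*(i) There are constants $c_l>0$ such that, uniformly for bounded $f$,*
$$\Gamma(k)f=\sum_{0\le l<\sigma-d/2}c_l\,k^{l+d/2-1}(\omega\cdot\nabla)^lF(0)+\mathcal O(k^{\sigma-1}).$$

*(ii) If $f$ is $\sigma$-flat, then $(h_0-\tau)^{-1}\hat f$ agrees off the origin with an element of $\bigcap_{\sigma'<\sigma-2}H^{\sigma'}$. If also $\sigma+d/2>2$, this function is locally integrable and itself belongs to that space.*

*Proof.* We use Hardy's inequality [Y2]. If $a>0$, $a-d/2\notin\mathbb Z_{\ge0}$, and the derivatives of $\Phi\in H^a$ of order less than $a-d/2$ vanish at $0$, then $\||\xi|^{-a}\Phi\|\le C\||\nabla|^a\Phi\|$. On a fixed ball $\mathbb B$ this gives
$$\|\Phi(k\,\cdot)\|_{H^a(\mathbb B)}\le Ck^{a-d/2}\|\Phi\|_{H^a}. \tag{4.2}$$

(i) We have $\Gamma(k)f=c(k)k^{d/2-1}F(p\omega)$, where $c(k)$ and $p/k$ are smooth positive functions of $k^2$. Subtract from $F$ its Taylor polynomial, multiplied by $\phi$. Then apply (4.2) and the embedding of $H^1$ of an annulus into $C^{1/2}(dr;\mathfrak h)$.

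(ii) We have $(h_0-\tau)^{-1}\hat f-UF/e\in H^\sigma$. Split $F/e$ smoothly into dyadic pieces $F_k$ supported where $|\xi|\sim k$. By (4.2) and scaling,
$$\|F_k\|_{L^1}\le Ck^{\sigma-2+d/2},\qquad \|F_k\|_{H^{\sigma'}}\le Ck^{\sigma-2-\sigma'}\quad(0\le\sigma'\le\sigma).$$
The second bound extends to $-d/2<\sigma'<0$ by duality, on applying (4.2) to the test function. For $d=1$ and $-\frac32<\sigma'<-\frac12$, the same argument proves it for $F_k-(\int F_k)\delta$. Now sum over dyadic $k$, using the modified pieces only if $d=1$ and $\sigma<\frac32$. ∎

Let $\mathcal L\subset L^2_s$ be the space of $s$-flat functions. It has codimension $n$ for $d\le2$ and equals $L^2_s$ for $d\ge3$. Put $\mathcal L_*=\mathcal L$ for $d=1$, and $\mathcal L_*=L^2_s$ otherwise.

For $f\in\mathcal L$ and $f'\in\mathcal L_*$ we have $\langle\Gamma(q)f',\Gamma(q)f\rangle=\mathcal O(q^\varepsilon)$. Hence, uniformly on bounded sets,
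$$\langle f',R_0(\tau+k^2+i0)f\rangle\to\mathfrak b(f',f):=\int\langle\hat f',(h_0-\tau)^{-1}\hat f\rangle\,d\xi . \tag{4.3}$$
Define
$$\mathcal Z=\{h\in\mathcal G:\ G^*h\in\mathcal L,\ \ \langle h',M(k)h\rangle\to0\text{ whenever }G^*h'\in\mathcal L_*\}.$$
Let $j_d=\frac12$ for $d=1,3$, and $j_d=1$ otherwise.

**Lemma 4.3.** *The space $\mathcal Z$ is finite dimensional, and $\psi\mapsto h=JG\psi$ is a bijection of $\mathcal N_\tau$ onto $\mathcal Z$. There is a linear map $a:\mathcal Z\to\ker(\nu-j_d)$ such that*
$$T(k)h=k^{j_d}ah+\mathcal O(k^{j_d+\varepsilon}).$$
*Moreover, $\psi\in L^2$ if and only if $ah=0$ and $M(k)h\to0$ weakly. In that case $T(k)h=\mathcal O(k^{1+\varepsilon})$.*

For $d\ge2$ the weak convergence is part of the definition of $\mathcal Z$.

*Proof.* On the finite-codimensional space $\{G^*h\in\mathcal L\}$, the compression of $M(k)$ converges in norm to a compact perturbation of the compression of $J$. This limit is Fredholm and its kernel contains $\mathcal Z$. So $\dim\mathcal Z<\infty$.

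If $h\in\mathcal Z$, then $Jh\perp\ker G^*$, so $h=JG\psi$ for a unique $\psi\in L^2_{-s}$. Thus $\mathcal Z$ corresponds to the $\psi\in L^2_{-s}$ that satisfy
$$f:=V\psi\in\mathcal L,\qquad \langle f',\psi\rangle=-\mathfrak b(f',f)\quad(f'\in\mathcal L_*). \tag{4.4}$$

The solutions of $(H_0-\tau)\psi=0$ in $L^2_{-s}$ are the constants in $\operatorname{ran}U(0)$ for $d\le2$, and only zero for $d\ge3$. By Hahn–Banach, the image of Schwartz space under $H_0-\tau$ is dense in $\mathcal L$. So for $d=1$, the identity in (4.4) says exactly that $H\psi=\tau\psi$. For $d\ge2$ it says that $\hat\psi$ is the locally integrable function $-(h_0-\tau)^{-1}\hat f$, which implies $H\psi=\tau\psi$.

*Every $\psi\in\mathcal N_\tau$ satisfies (4.4).* Here $f\in L^2_{5/4+\varepsilon}$. For $d\le2$, test $U^*\hat\psi=-F/e$ against $\zeta(\xi/k)$, where $\zeta\ge0$ is a bump function supported in an annulus. This gives
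$$k^{d-2}(cF(0)+o(1))=O(k^{d/2-3/4}),\qquad c\neq0.$$
Hence $F(0)=0$, and $f\in\mathcal L$ in all dimensions. For $d\ge2$, Lemma 4.2(ii) shows that $\hat\psi+(h_0-\tau)^{-1}\hat f$ lies in $H^{-3/4}$. It is supported at the origin, so it vanishes.

*Conversely, assume (4.4).* Suppose that $f\in L^2_\sigma$ with $s\le\sigma<1+j_d$ and $2\sigma\notin\mathbb Z$. In this range, $\sigma$-flatness is the same condition as $s$-flatness. So Lemma 4.2(ii) gives $\psi\in L^2_{\sigma'}$ for all $\sigma'<\sigma-2$. For $d=1$ there may be an additional constant, but it also lies in these spaces. Hence $f\in L^2_{\sigma''}$ for all $\sigma''<\sigma+2\varepsilon$.

Iterating, we obtain $\psi\in L^2_{\sigma'}$ for all $\sigma'<j_d-1$. Thus $\psi\in\mathcal N_\tau$ and $f\in L^2_{1+j_d+\varepsilon}$. Lemma 4.2(i) now gives the expansion of $T(k)h$. Up to a nonzero constant, $ah$ is $\omega\cdot\nabla F(0)$ for $d=1,2$, is $F(0)$ for $d=3,4$, and is $0$ for $d\ge5$.

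*Eigenfunctions.* If $\psi\in L^2$, then $T(k)h=-k^2\Gamma(k)\psi$. So $\int_0^1\|T(k)h\|^2k^{-3}dk<\infty$, which forces $ah=0$.

Now suppose that $ah=0$. Then (4.3) holds for all $f'\in L^2_s$. So $M(k)h\to0$ weakly if and only if $\hat\psi$ equals the function $-(h_0-\tau)^{-1}\hat f$. This is the case if $\psi\in L^2$. Conversely, if it is the case, the iteration continues up to $\sigma=2+\varepsilon$, because $ah=0$ supplies the one further flatness condition. We obtain $\psi\in L^2$ and $T(k)h=\mathcal O(k^{1+\varepsilon})$. ∎

### Inverting $M$

**Proposition 4.4.** *There is an orthogonal decomposition $\mathcal G=\mathcal G_{-1/2}\oplus\mathcal G_0\oplus\mathcal G_{1/2}\oplus\mathcal G_1$, together with finite-rank maps $a_j:\mathcal G_j\to\mathfrak h$ satisfying $\nu a_j=ja_j$, such that*
$$T(k)|_{\mathcal G_j}=k^ja_j+E_j(k),\qquad E_j=\mathcal O(k^{j+\varepsilon}). \tag{4.5}$$
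*As $k\to0$, the components of $X$ satisfy*
$$k^jX_j(k)=O(k^{-\varepsilon/2})\ \text{ for all }j,\qquad kX_1(k)=O(1/|\log k|). \tag{4.6}$$
*Theorem 2(a) holds. For $d=2,4$, where $\nu$ is a projection, there is an orthogonal projection $Q\le\nu$ of rank $r_\tau$ with*
$$\nu(S(k)-1)=\frac{i\pi}{\log k}\,Q+O(|\log k|^{-2}). \tag{4.7}$$

*Proof.* Put $\mathcal Z_e=JG\ker(H-\tau)$, and define the decomposition as follows.

* $\mathcal G_{-1/2}=\{h:G^*h\in\mathcal L_*\}^\perp$. It has dimension $n$ for $d=1$ and is zero otherwise.
* For $d=1,3$, let $\mathcal G_1=\mathcal Z_e$ and $\mathcal G_{1/2}=\mathcal Z\ominus\mathcal Z_e$. Otherwise let $\mathcal G_1=\mathcal Z$ and $\mathcal G_{1/2}=0$.
* $\mathcal G_0$ is the remaining orthogonal complement.

Lemmas 4.2 and 4.3 give (4.5). The map $a_{-1/2}$ is injective and $\ker a_1=\mathcal Z_e$. Also $a_0=0$ unless $d=2$, and $a_0h=0$ implies $G^*h\in\mathcal L$. Since $\nu a_j=ja_j$, we have $a_i^*a_j=0$ for $i\ne j$.

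Apply Lemma 4.1 to each block $M_{ij}$ of (4.1), with $b=i+j$. If $i+j>0$, the constant term vanishes. For $i,j\ge0$ this follows from the definition of $\mathcal Z$, and for $\{i,j\}=\{-\frac12,1\}$ from Lemma 4.3. Therefore
$$\big(k^{-i-j}M_{ij}(k)\big)_{i,j}=\widehat M+O(k^\varepsilon),\qquad \widehat M=(C_0+\ell a_0^*a_0)\oplus(C_1+\ell a_1^*a_1)\oplus M_* . \tag{4.8}$$
Here $C_0,C_1$ are constant and self-adjoint, and on $\mathcal G_{-1/2}\oplus\mathcal G_{1/2}$
$$M_*=\begin{pmatrix}i\pi a_{-1/2}^*a_{-1/2}&C_*\\ C_*^*&i\pi a_{1/2}^*a_{1/2}\end{pmatrix},\qquad C_*=\lim_{k\to0}M_{-1/2,1/2}(k).$$
We invert the three summands in turn.

*The block $M_*$.* Suppose that $M_*(h_-,h_+)=0$. Taking imaginary parts gives $a_{\pm1/2}h_\pm=0$. Hence $h_-=0$, and then $C_*h_+=0$. By Lemma 4.3, $h_+\in\mathcal Z_e$, so $h_+=0$. Thus $M_*$ is invertible.

*The block on $\mathcal G_0$.* The operator $C_0$ is Fredholm. If $C_0h=a_0h=0$, then $h\in\mathcal Z\cap\mathcal G_0$, so $h=0$. Hence $C_0+za_0^*a_0$ is invertible for nonreal $z$. Since $a_0$ has finite rank, the inverse is rational in $z$, so it is polynomially bounded for large $|z|$. Taking imaginary parts gives
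$$\|a_0(C_0+za_0^*a_0)^{-1}a_0^*\|\le|\operatorname{Im}z|^{-1}.$$
Being rational, this last function is $O(1/|z|)$.

*The block on $\mathcal G_1$.* For $h=JG\psi\in\ker a_1$, formula (4.1) gives
$$\langle h,C_1h\rangle=\int_0^1q^{-4}\|T(q)h\|^2\,2q\,dq+\|R^\sharp(0)V\psi\|^2=\|\psi\|^2.$$
So $C'=C_1+z_0a_1^*a_1$ is positive definite for some real $z_0$. We have
$$(C_1+za_1^*a_1)^{-1}a_1^*=C'^{-1}a_1^*\big(1+(z-z_0)a_1C'^{-1}a_1^*\big)^{-1}.$$
The operator $a_1C'^{-1}a_1^*$ is positive definite on $\operatorname{ran}a_1$. Hence this expression is $O(1/|z|)$. After multiplication by $a_1$ it equals $Q/z+O(|z|^{-2})$, where $Q$ projects onto $\operatorname{ran}a_1$.

Thus $\widehat M^{-1}$ grows at most like a power of $|\log k|$. Writing $\mathbf a=(a_j)$ for the row of the maps $a_j$, we deduce from (4.5) and (4.8) that
$$(k^jX_j)_j=\widehat M^{-1}\mathbf a^*+O(k^{\varepsilon/2}),\qquad S(k)=1-2\pi i\,\mathbf a\widehat M^{-1}\mathbf a^*+O(k^{\varepsilon/2}).$$
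This proves (4.6) and (4.7). It also proves Theorem 2(a), with
$$S(\tau)=1-2\pi i\,a_*M_*^{-1}a_*^*,\qquad a_*=(a_{-1/2},a_{1/2}). \tag{4.9}$$
∎

## 5. The wave operator at bounded energies

**Proposition 5.1.** *Let $\mathcal D=W-1-\mathcal R(S-1)$. Then $\mathcal D1_I(L)$ is compact for every bounded $I$.*

*Proof.* Both $\|B(\mu)\|$ and $\|B(\lambda)^{-1}(S(\lambda)-1)\|$ are square integrable near the thresholds. For $d=2,4$ this uses (4.7). By (K) and (3.2), the operator $1_{I'}(L)\mathcal D1_I(L)$ is therefore compact whenever $\operatorname{dist}(I,I')>0$.

It remains to examine, near each point of the diagonal, the kernel
$$\mathcal D(\mu,\lambda)=-\frac{\big[T(\mu)-B(\mu)B(\lambda)^{-1}T(\lambda)\big]X(\lambda)}{\mu-\lambda}.$$
Near an interior point it is $O(|\mu-\lambda|^{-1/2})$, and (K) applies.

Near a threshold, put $\mu=\tau+q^2$ and $\lambda=\tau+k^2$, and pass unitarily to the measure $dk/k$. The leading terms in (4.5) cancel, because $(q/k)^\nu k^ja_j=q^ja_j$. The kernel becomes
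$$-\frac{2qk}{q^2-k^2}\sum_j\big[E_j(q)-(q/k)^\nu E_j(k)\big]X_j(k).$$
By (4.5), (4.6) and $-\frac12\le\nu\le1$, its norm is at most a constant times
$$\begin{cases}k^{\varepsilon/2}(q/k)^{1/2},&q<k/2,\\ k^{\varepsilon/2}|1-q/k|^{-1/2},&k/2\le q\le2k,\\ k^{\varepsilon/2}+q^\varepsilon/|\log k|,&q>2k.\end{cases}$$
The first and third bounds are square integrable near $0$ for the measure $dq\,dk/(qk)$. The second satisfies the other condition in (K), in the variables $\log q$ and $\log k$. ∎

Since $\int\langle t\rangle\|\dot u_t\|\,dt<\infty$, the kernel of $\mathcal E$ is $O(\langle\mu-\lambda\rangle^{-1})$. By (K), both $\mathcal E1_I(L)$ and $1_I(L)\mathcal E$ are compact for bounded $I$.

## 6. High energies

Choose a smooth real $\chi$, supported in $\{\lambda\in\Sigma:\operatorname{dist}(\lambda,\partial\Sigma)\ge1\}$ and equal to $1$ on $\Sigma$ outside a bounded set. Write $1_\Lambda=1_{\{|L|>\Lambda\}}$. For large $\Lambda$, (3.2) and (K) give
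$$(\mathcal D-\mathcal E)1_\Lambda\equiv\big[\chi(L)(W-1)-P(S-1)-\mathcal E\big]1_\Lambda. \tag{6.1}$$
To prove the formula in Theorem 1, it suffices to show that the right side tends to zero in norm as $\Lambda\to\infty$.

In case (S), the standard bounds $\|T(\lambda)\|=O(\lambda^{-1/4})$ and $\|M(\lambda)-J\|=O(\lambda^{-1/2})$ give $X(\lambda)\to0$. By (3.1), this proves both the required convergence and Theorem 2(b).

For the rest of this section we are in case (D). The first lemma is a version of a known semiclassical approximation; compare [BP]. The use of a Volterra structure at high energy also appears in [EGG].

**Lemma 6.1.** *If $V\in C_c^\infty$, then for fixed $\eta,\eta'$ and $|\lambda|\to\infty$,*
$$2\pi\,\Gamma(\lambda+\eta')V\Gamma(\lambda+\eta)^*-\operatorname{Op}_\lambda\Big(\int e^{-i(\eta'-\eta)t}V_t\,dt\Big)\to0 .$$

*Proof.* The first operator has kernel
$$\Big(\frac{|\lambda|}{2\pi}\Big)^{d-1}\big(U_\pm(\omega')^*+O(|\lambda|^{-1})\big)\Big(\int e^{-ix\cdot\zeta}V(x)\,dx\Big)\big(U_\pm(\omega)+O(|\lambda|^{-1})\big),$$
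where $\zeta=p(\lambda+\eta')\omega'-p(\lambda+\eta)\omega$. Put $z=\lambda(\omega'-\omega)$, and let $\omega'_\perp$ be the projection of $\omega'$ onto $\omega^\perp$. Then
$$\zeta=z+O(1),\qquad \zeta=\lambda\omega'_\perp+(\eta'-\eta)\omega+O(\langle z\rangle^2/|\lambda|).$$
So this kernel differs from (2.1) by $O(|\lambda|^{d-2}\langle z\rangle^{-d})$. To see this, use the mean value theorem for $|z|^2\le|\lambda|$, and the rapid decay of $\hat V$ elsewhere. Schur's test completes the proof. ∎

### Reduction to a transport equation

The map $f\mapsto\chi(\cdot)\Gamma(\cdot)f$ is bounded from $L^2_1$ to $H^1(\mathbb R;\mathfrak h)$, as one sees by differentiating the definition of $\Gamma$. So the identity
$$\chi(\lambda+\eta)\Gamma(\lambda+\eta)\langle x\rangle^{-1}f=(2\pi)^{-1/2}\int e^{-i\eta t}\langle t\rangle^{-1}(Y_\lambda f)(t)\,dt$$
defines uniformly bounded operators $Y_\lambda:L^2\to L^2(\mathbb R;\mathfrak h)$.

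Let $\mathsf K$ be the Hilbert–Schmidt operator on $L^2(\mathbb R)$ with kernel $i\langle t\rangle^{-1}1_{t>t'}\langle t'\rangle^{-1}$. Let $\mathsf e:\mathfrak h\to L^2(\mathbb R;\mathfrak h)$ be multiplication by $\langle t\rangle^{-1}$. For large $|\lambda|$,
$$\langle x\rangle^{-1}R_0(\lambda+i0)\langle x\rangle^{-1}=Y_\lambda^*\mathsf KY_\lambda+O(|\lambda|^{-1}),\qquad \langle x\rangle^{-1}\Gamma(\lambda)^*=(2\pi)^{-1/2}Y_\lambda^*\mathsf e. \tag{6.2}$$
The error term comes from $(1-\chi^2)(H_0)R_0(\lambda)$.

Put $A_\lambda=Y_\lambda\langle x\rangle^2VY_\lambda^*$, and let $A^0_\lambda$ be multiplication by $\langle t\rangle^2\operatorname{Op}_\lambda(V_t)$. For bounded families, write $A\approx A'$ if
$$\|K_1(A_\lambda-A'_\lambda)K_2\|\to0\quad\text{for all compact }K_1,K_2\text{ on the scalar space }L^2(\mathbb R).$$

We claim that $A\approx A^0$. Both norms are at most $C\|\langle x\rangle^2V\|_\infty$, and $\langle x\rangle^2V\in C_0$. So we may assume that $V\in C_c^\infty$. By density, it suffices to test between functions $\langle t\rangle^{-1}\phi_1$ and $\langle t\rangle^{-1}\phi_2$ with $\hat\phi_i\in C_c^\infty$. For these, Lemma 6.1 and dominated convergence give
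$$\iint\overline{\hat\phi_1(\eta')}\,\hat\phi_2(\eta)\,\Gamma(\lambda+\eta')V\Gamma(\lambda+\eta)^*d\eta\,d\eta'=\int\bar\phi_1\phi_2\operatorname{Op}_\lambda(V_t)\,dt+o(1),$$
which is the claim.

The Volterra series shows that $1+\mathsf KA^0$ is uniformly invertible. Factor $\mathsf K=K_2K_1$ with $K_1,K_2$ compact. Then $1+K_1A^0K_2$ is uniformly invertible. For large $|\lambda|$, so are $1+K_1AK_2$ and $1+\mathsf KA$. The identity
$$A(1+\mathsf KA)^{-1}=A-AK_2(1+K_1AK_2)^{-1}K_1A$$
then gives
$$A(1+\mathsf KA)^{-1}\approx A^0(1+\mathsf KA^0)^{-1}. \tag{6.3}$$
By (6.2), $1+R_0(\lambda+i0)V$ is uniformly invertible on $L^2_{-1}$ for large $|\lambda|$. In particular, the eigenvalues of $H$ form a bounded set.

Since $G^*X=V(1+R_0V)^{-1}\Gamma^*$, we obtain from (6.2)
$$\chi(\mu)\Theta(\mu,\lambda)=\int e^{-i(\mu-\lambda)t}f_\lambda(t)\,dt,\qquad \langle t\rangle f_\lambda=-iA(1+\mathsf KA)^{-1}\mathsf e+O(|\lambda|^{-1}). \tag{6.4}$$
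The last identity holds between operators $\mathfrak h\to L^2(\mathbb R;\mathfrak h)$.

Now $\mathsf u=\langle t\rangle(1+\mathsf KA^0)^{-1}\mathsf e$ solves $i\dot{\mathsf u}=\operatorname{Op}_\lambda(V_t)\mathsf u$ with $\mathsf u(-\infty)=1$. Apply (2.2) and dominated convergence to its Dyson series. This gives $\dot{\mathsf u}(t)-\operatorname{Op}_\lambda(\dot u_t)\to0$ for each $t$, with the uniform bound $C\langle t\rangle^{-\rho}$.

Put $g_\lambda(t)=f_\lambda(t)-\operatorname{Op}_\lambda(\dot u_t)$. By (6.3) and (6.4),
$$\|\langle t\rangle g_\lambda\|_{\mathfrak h\to L^2(\mathbb R;\mathfrak h)}\le C,\qquad \Big\|\int_Ig_\lambda(t)\,dt\Big\|\to0\quad\text{for every interval }I. \tag{6.5}$$
Taking $I=\mathbb R$ proves Theorem 2(b).

### End of the proof of Theorem 1

By (3.1) and (6.4), the right side of (6.1) equals
$$\int P_t\,g_L(t)1_\Lambda\,dt-P\big(S-\operatorname{Op}_L(u_\infty)\big)1_\Lambda.$$
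The second term tends to zero by Theorem 2(b). In the first, the region $|t|>R$ contributes $O(R^{-1/2})$, by (6.5).

Divide $[-R,R]$ into intervals $I_j$ of length $\delta$, with left endpoints $t_j$. Since the $P_t$ are spectral projections of one operator,
$$\sum_j\int_{I_j}\|(P_t-P_{t_j})w\|^2dt\le\delta\|w\|^2.$$
By Cauchy–Schwarz and (6.5), replacing $P_t$ by $P_{t_j}$ on $I_j$ changes the operator by $O(\sqrt\delta)$ in norm. The remaining finite sum tends to zero as $\Lambda\to\infty$, again by (6.5). Letting $\delta\to0$ and $R\to\infty$ proves the formula.

It remains to decide when $\mathcal E$ is compact. Suppose that it is, and let $\hat\phi\in C_c^\infty$. The compression of $\mathcal E$ to $\hat\phi(\cdot-\lambda)\otimes\mathfrak h$ tends to zero as $\lambda\to\infty$. By (2.2), this compression equals $\operatorname{Op}_\lambda(b)+o(1)$, where
$$b=\int|\phi(t)|^2\big[u_t-1-1_{t>0}(u_\infty-1)\big]dt.$$
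Hence $b=0$ for all such $\phi$. It follows that $\dot u_t=0$, that is, $V_t=0$ for all $t$. Conversely, $V_t=0$ for all $t$ gives $\mathcal E=0$. Finally, the compressions of $V(x)$ to $E_\omega$ and $E_{-\omega}$ both vanish exactly when $V(x)$ anticommutes with $\alpha\cdot\omega$. ∎

## 7. Proof of Theorem 3

### Step 1: the index of $W^0=1+\mathcal R(S^{\rm ren}-1)$

The blocks of $W^0$ between different components of $\Sigma$ are compact. Indeed, their kernels are square integrable for bounded $\lambda$, and $S^{\rm ren}\to1$ at infinity. So we may work on one half-line $(\tau,\infty)$.

Pass unitarily to $L^2(\mathbb R;\mathfrak h)$ by $\lambda=\tau+e^{2x}$, and write $\sigma(x)=S^{\rm ren}(\lambda)-1$. With $x_-=\min(x,0)$, the kernel of $\mathcal R$ becomes
$$\frac{e^{\nu(x_--y_-)}}{2\pi i\sinh(x-y-i0)}.$$
Put $\mathsf D=i\partial_x$. For $|j|<1$, a residue calculation shows that convolution with $e^{jx}/(2\pi i\sinh(x-i0))$ is $\varphi_j(\mathsf D)$, where
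$$\varphi_j(\zeta)=\big(1+e^{i\pi j}e^{-\pi\zeta}\big)^{-1}.$$

We use the Gohberg–Krein index theorem in the following form; see [KR, R]. Let $\varphi,\sigma$ be continuous matrix functions on $[-\infty,\infty]$ with $\varphi(-\infty)=0$, $\varphi(\infty)=1$ and $\sigma(\infty)=0$. Form the loop
$$\zeta\mapsto1+\varphi(\zeta)\sigma(-\infty),\quad\text{followed by}\quad x\mapsto1+\sigma(x).$$
If the loop consists of invertible matrices, then $1+\varphi(\mathsf D)\sigma$ is Fredholm, and its index is the winding number of the determinant. Our compact-valued $\sigma$ reduces to this case by truncating the spherical harmonics.

*Case $d\ne2,4$.* Here $\|\nu\|\le\frac12$. The kernel of $\mathcal R-\varphi_\nu(\mathsf D)$ is $O(e^{-|x-y|/2})$ and vanishes for $x,y<0$. Since $\sigma(\infty)=0$, (K) gives
$$W^0\equiv1+\varphi_\nu(\mathsf D)\sigma.$$

Put $z=1-2\varphi_{1/2}(\zeta)$. It runs along the upper unit semicircle from $1$ to $-1$, and $1-2\varphi_{-1/2}(\zeta)=1/z$. Consequently
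$$M_*-2\pi i\,a_*^*\varphi_\nu(\zeta)a_*=\operatorname{diag}(z^{-1},1)\,M_*\operatorname{diag}(1,z).$$
By (4.9),
$$\det\big(1+\varphi_\nu(\zeta)(S(\tau)-1)\big)=z^{\dim\mathcal G_{1/2}-\dim\mathcal G_{-1/2}}=z^{2\kappa_\tau}.$$
So the first part of the loop is invertible and contributes $\kappa_\tau$.

*Case $d=2,4$.* Now $\sigma(\pm\infty)=0$. The kernel of $\mathcal R-P$ is
$$\frac{\nu}{2\pi i}\,\frac{e^{x_--y_-}-1}{\sinh(x-y)}=\frac{\nu}{\pi i}\Big(1_{y<x<-1}+O(e^{-|x-y|})+O(e^{-|x|})1_{y<0}\Big).$$
By (4.7), $\nu\sigma(y)=i\pi Q/y+O(y^{-2})$ as $y\to-\infty$. Therefore (K) gives
$$(\mathcal R-P)\sigma\equiv-Q\mathsf C,\qquad (\mathsf Cw)(x)=1_{x<-1}\int_{-\infty}^xw(y)\frac{dy}{|y|}.$$

The substitution $x=-e^t$ turns $1-\mathsf C$ on $L^2(-\infty,-1)$ into the operator
$$v\mapsto v(t)-\int_t^\infty e^{(t-t')/2}v(t')\,dt'\quad\text{on }L^2(0,\infty).$$
This is the backward shift in the Laguerre basis, so it has index $1$.

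The operator $1_{[-R,R]}\mathsf C$ is Hilbert–Schmidt, so $\sigma Q\mathsf C$ is compact. Hence
$$W^0\equiv\big(1+\varphi_0(\mathsf D)\sigma\big)(1-Q\mathsf C).$$
The second factor contributes $\operatorname{rank}Q=\kappa_\tau$.

In every dimension, then, $W^0$ is Fredholm and
$$\operatorname{ind}W^0=\operatorname{wind}S^{\rm ren}+\sum_\tau\kappa_\tau. \tag{7.1}$$

### Step 2: $W$ has the same index

In case (S), $W\equiv W^0$. In case (D), let $\mathcal E^\theta$ be the eikonal term of $\theta V$, and put
$$S^\theta(\lambda)=\operatorname{Op}_\lambda\big(u_\infty^{\theta\vartheta(\lambda)}\big)S^{\rm ren}(\lambda),\qquad W^\theta=1+\mathcal R(S^\theta-1)+\mathcal E^\theta .$$
This is a norm continuous path from $W^0$ to $W^1\equiv W$. We show that it consists of Fredholm operators.

We have $W^\theta\equiv W+P(S^\theta-S)+\mathcal E^\theta-\mathcal E$. By (3.2) and (K), $W^\theta$ commutes modulo compact operators with every $f(L)$, $f\in C(\overline\Sigma\cup\{\infty\})$.

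Work in the commutant of these functions in the Calkin algebra. By the Allan–Douglas local principle [BS, Chapter 1], it suffices to prove invertibility, for each $\lambda_0$, modulo the ideal generated by the functions vanishing at $\lambda_0$. There are three cases.

* If $|\lambda_0|<\Lambda_0$, then $W^\theta$ is locally equal to the Fredholm operator $W^0$.
* If $\Lambda_0\le|\lambda_0|<\infty$, it is locally equal to $1+P(S^\theta(\lambda_0)-1)$. A local inverse is $1+P(S^\theta(\lambda_0)^{-1}-1)$, because $(P^2-P)f(L)$ is compact on $L^2(\Sigma)$ for $f\in C_c(\Sigma)$.
* At $\infty$, we have $S^\theta(\lambda)-\operatorname{Op}_\lambda(u^\theta_\infty)\to0$. By Theorems 1 and 2 for $\theta V$, $W^\theta$ is locally equal to the wave operator of $H_0+\theta V$. This is an isometry. Its defect projection is locally zero at $\infty$, since the eigenvalues of $H_0+\theta V$ form a bounded set and $f(H_0+\theta V)\equiv f(H_0)$ for $f\in C_0(\mathbb R)$.

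Hence $W$ is Fredholm, with index (7.1). Its kernel is trivial and its cokernel is spanned by the eigenvectors of $H$. Therefore $N<\infty$ and $\operatorname{ind}W=-N$. ∎

## References

[A] S. Agmon, Spectral properties of Schrödinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa 2 (1975).

[Al] A. Alexander, Trace formula and Levinson's theorem as an index pairing in the presence of resonances, arXiv:2402.15979.

[ACLR] A. Alexander, A. Carey, G. Levitina, A. Rennie, Analytic spectral flow formula for unitaries and Levinson's theorem, arXiv:2604.22451.

[ANRR] A. Alexander, T. D. Nguyen, A. Rennie, S. Richard, Levinson's theorem for two-dimensional scattering systems: it was a surprise, it is now topological!, J. Spectr. Theory 14 (2024).

[AR1] A. Alexander, A. Rennie, Levinson's theorem as an index pairing, arXiv:2304.04905.

[AR2] A. Alexander, A. Rennie, The structure of the wave operators in four dimensions in the presence of resonances, arXiv:2311.16438.

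[BP] D. Bulger, A. Pushnitski, The spectral density of the scattering matrix of the magnetic Schrödinger operator for high energies, arXiv:1208.4230.

[BR] V. Bruneau, D. Robert, Asymptotics of the scattering phase for the Dirac operator: high energy, semi-classical and non-relativistic limits, Ark. Mat. 37 (1999).

[BS] A. Böttcher, B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.

[Cl] D. Clemence, Low-energy scattering and Levinson's theorem for a one-dimensional Dirac equation, Inverse Problems 5 (1989).

[EGG] M. B. Erdoğan, M. Goldberg, W. Green, Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions, Comm. Math. Phys. 367 (2019).

[I] H. Inoue, Explicit formula for Schrödinger wave operators on the half-line for potentials up to optimal decay, arXiv:1903.04242.

[JK] A. Jensen, T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979).

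[JN] A. Jensen, G. Nenciu, A unified approach to resolvent expansions at thresholds, Rev. Math. Phys. 13 (2001).

[JNW] X. Jia, F. Nicoleau, X. P. Wang, A new Levinson's theorem for potentials with critical decay, arXiv:1007.1608.

[Kl] M. Klaus, On the Levinson theorem for Dirac operators, J. Math. Phys. 31 (1990).

[KR] J. Kellendonk, S. Richard, On the structure of the wave operators in one dimensional potential scattering, arXiv:0808.1564.

[MN] Z.-Q. Ma, G.-J. Ni, Levinson theorem for Dirac particles, Phys. Rev. D 31 (1985).

[NW] I. Naumkin, R. Weder, High-energy and smoothness asymptotic expansion of the scattering amplitude for the Dirac equation and applications, arXiv:1312.0623.

[PR] K. Pankrashkin, S. Richard, One-dimensional Dirac operators with zero-range interactions: spectral, scattering, and topological results, arXiv:1402.1542.

[R] S. Richard, Levinson's theorem: an index theorem in scattering theory, arXiv:1506.08602.

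[RT] S. Richard, R. Tiedra de Aldecoa, New expressions for the wave operators of Schrödinger operators in $\mathbb R^3$, Lett. Math. Phys. 103 (2013).

[RTZ] S. Richard, R. Tiedra de Aldecoa, L. Zhang, Scattering operator and wave operators for 2D Schrödinger operators with threshold obstructions, arXiv:2009.13965.

[Y1] D. Yafaev, *Mathematical Scattering Theory: General Theory*, AMS, 1992.

[Y2] D. Yafaev, Sharp constants in the Hardy–Rellich inequalities, J. Funct. Anal. 168 (1999).

[Z] M. Zworski, *Semiclassical Analysis*, AMS, 2012.
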